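\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mom}{\operatorname{mom}}
\newcommand{\Harm}{\operatorname{Harm}}

\title{Spherical designs of arbitrary strength as shells of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B30, 11H06, 11H56, 11F27}
\keywords{Spherical designs, harmonic strength, shells of lattices, weighted theta functions, reverse Minkowski theorem}

\begin{document}

\begin{abstract}
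We prove that for every $t$ there is an even integral lattice with a shell that is a spherical $t$-design.
The largest strength previously known for a shell was $11$, and the existence of a shell that is a $12$-design was an open problem, recorded by Bannai and Miezaki.
We also show that the even part of the harmonic strength of a shell can be prescribed arbitrarily up to any given degree.
The proof uses a finite $2$-group that has few polynomial invariants and yet acts through a small ring on a finite quotient of a unimodular lattice.
As an application, we obtain non-zero spaces of weighted theta functions, in arbitrarily many weights, whose Fourier coefficients all vanish at one non-empty shell.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $X$ be a finite non-empty subset of a sphere centered at the origin of $\R^N$.
Following Delsarte-Goethals-Seidel \cite{DGS}, we call $X$ a {\itshape spherical $t$-design} if each polynomial of degree at most $t$ has the same average on $X$ as on the sphere.
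The largest such $t$ is the {\itshape strength} of $X$.
Write $\Harm_\ell(\R^N)$ for the space of homogeneous harmonic polynomials of degree $\ell$.
The {\itshape harmonic strength} of $X$ is the set of all $\ell\ge1$ such that
\[ \sum_{x\in X}P(x)=0,\quad \forall P\in \Harm_\ell(\R^N),\]
so $X$ is a $t$-design exactly when its harmonic strength contains $1,\ldots,t$.

Many of the best known designs are {\itshape shells} $\cL_m:=\{x\in \cL\mid |x|^2=m\}$ of a lattice $\cL$; see the survey \cite{BB}.
A shell is antipodal, so only even degrees matter.
In 1984, Venkov \cite{Venkov} used modular forms to show that all non-empty shells of an extremal even unimodular lattice of dimension divisible by $24$ are $11$-designs.
Modular forms and invariant theory have since been applied to many other lattices \cite{Bachoc,BV,HP,Pache}, but no shell of larger strength was found.

For a fixed lattice, a shell of unexpected strength corresponds to a vanishing Fourier coefficient of a cusp form.
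The $2m$-shell of $E_8$ is an $8$-design precisely when Ramanujan's $\tau(m)$ is zero \cite{HP,Pache}, which Lehmer's conjecture forbids.
Hirao-Nozaki-Tasaka \cite{HNT}, whose paper is our starting point, proved the corresponding criterion for $D_4$ and $\eta(z)^8\eta(2z)^8$, and they expect that the even part of the harmonic strength of every non-empty shell of $D_4$ is $\{10,4,2\}$.

Behind these problems lies the question of how strong a shell can be at all.
Bannai-Miezaki \cite[Section 5]{BM} pose the problem of deciding whether any shell of any Euclidean lattice is a $12$-design; see also \cite{HP}.
In the negative direction, Nossek \cite{Nossek} showed that the minimal vectors of an integral lattice of minimum at most $11$ (and dimension at least two) never form a $13$-design.
We solve the problem, and show that there is no bound on the strength.

\begin{thm}\label{thm:main}
For every $t$ there are even integral lattices, of arbitrarily large dimension, having a shell that is a spherical $t$-design.
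\end{thm}

More precisely, no pattern of low even degrees is forbidden.

\begin{thm}\label{thm:harmonic}
Let $t\ge2$, and let $T$ be any set of even integers in $[2,t]$.
For infinitely many $N$ there is an even integral lattice in $\R^N$ with a non-empty shell $X$ such that the even integers $\ell\le t$ in the harmonic strength of $X$ are exactly the elements of $T$.
Moreover, $X$ is the set of shortest vectors outside a sublattice of index two.
\end{thm}

In particular, every odd positive integer is the exact strength of some shell.
The mechanism differs from Venkov's: the weighted theta functions of our lattices do not vanish identically (Theorem \ref{thm:fourier}).

Spherical designs of every strength exist by Seymour-Zaslavsky \cite{SZ}, and Misawa-Sawa-\v{S}piranec \cite{MSS} recently obtained designs with rational coordinates.
A rational design is a {\itshape subset} of a shell.
The difficulty in Theorem \ref{thm:main} is that the lattice generated by the design must contain no further vector of the same length.
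A $t$-design in $\R^N$ has at least of the order of $N^{\lfloor t/2\rfloor}$ points, and that many unrelated vectors will normally generate a lattice that is far too dense.

Our way around this is a $2$-group $G$ acting on an even unimodular lattice $L\subset\R^n$ with two properties.
First, $G$ has only $n^{o(1)}$ independent invariants of degree at most $t$, so a weighted design can be made from very few orbits.
Second, for a suitable power $q$ of $2$, the image of $\Z[G]$ in ${\rm End}(L/qL)$ has only $\exp(n^{o(1)})$ elements, so a few random orbits generate a very small subgroup modulo $q$.
We control the short vectors of the resulting lattice with the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, and we remove the weights by taking Cartesian products.

Section 2 collects the tools we need.
The group and the lattice are built in Section 3.
Sections 4 and 5 determine the short vectors generated by random orbits, and Section 6 finds a shell that is very nearly a design.
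Theorems \ref{thm:main} and \ref{thm:harmonic} are proved in Section 7, and Section 8 contains the application to Fourier coefficients.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gaussian mass and moments}

Throughout, $t\ge2$ is fixed, $n$ tends to infinity along a sequence chosen in Section 3, and statements involving $n$ are asserted for large $n$.
Implied constants may depend on $t$.
We put $\kappa:=(\log n)^2$.
The letter $\eta$ stands for any quantity that is $O(n^{-C})$ for every $C$; it may change at each occurrence.

For a lattice $\Gamma$, not necessarily of full rank, $\det\Gamma$ is its covolume in its span (with $\det 0=1$), and $\Gamma^*$ is its dual.
If $\Gamma'$ is a primitive sublattice, $\Gamma/\Gamma'$ is identified with the projection of $\Gamma$ orthogonal to $\Gamma'$.
Set
\[ s_-(\Gamma):=\min_{0\ne\Gamma'\subset\Gamma}(\det\Gamma')^{1/{\rm rank}\,\Gamma'},\qquad s_+(\Gamma):=1/s_-(\Gamma^*).\]
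An integral lattice has $s_-\ge1$, and a unimodular lattice has $s_-=s_+=1$.

We use the canonical filtration of Stuhler and Grayson \cite{Grayson} (see also \cite[Section 2]{RS}) in the following form.
For each $s>0$ there is a unique primitive sublattice $\Gamma(s)$ with
\[ s_+(\Gamma(s))\le s<s_-(\Gamma/\Gamma(s)),\]
conditions on a zero lattice being void.
For $s<s'$ one has $\Gamma(s)\subset\Gamma(s')$, and the quotient has $s_->s$ and $s_+\le s'$.
For $s=s_-(\Gamma)$, the sublattice $\Gamma(s)$ is non-zero and attains the minimum defining $s_-(\Gamma)$.

Let $\rho_s(x):=e^{-\pi|x|^2/s^2}$ and $\rho_s(Y):=\sum_{y\in Y}\rho_s(y)$.
Poisson summation gives (see \cite[Section 2]{RS})
\begin{equation}\label{eq:mass}
\rho_s(\Gamma+v)\le\rho_s(\Gamma),\qquad \rho_s(\Gamma)\le\rho_s(\Gamma')\rho_s(\Gamma/\Gamma').
\end{equation}

\begin{thm}[Regev and Stephens-Davidowitz {\cite[Theorem 1.2]{RS}}]\label{thm:RS}
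If $\Gamma$ has rank $r$ and $s_-(\Gamma)\ge1$, then $\rho_{1/\tau}(\Gamma)\le3/2$ for $\tau=10(\log r+2)$.
\end{thm}

\begin{lem}\label{lem:gauss}
The following hold uniformly for lattices $\Gamma$ of rank $r\le n^2$.\\
1) If $s\le s_-(\Gamma)/\kappa$, then $\rho_s(\Gamma)=1+\eta$.\\
2) If $s\ge\kappa s_+(\Gamma)$ and $v$ is in the span of $\Gamma$, then $\rho_s(\Gamma+v)=(1+\eta)s^r/\det\Gamma$.
\end{lem}
\begin{proof}
Since $\sum a_i^p\le(\sum a_i)^p$ for $a_i\ge0$ and $p\ge1$, Theorem \ref{thm:RS} gives $\rho_s(\Gamma)-1\le2^{-(\kappa/\tau)^2}$ in case 1).
This suffices because $\tau=O(\log n)$.
Part 2) follows from Poisson summation and part 1) for $\Gamma^*$.
\end{proof}

The {\itshape moment vector} of a compactly supported probability measure $\omega$ on a Euclidean space is $\mom(\omega):=(\int x^\alpha d\omega)_{|\alpha|\le t}$.
A finite set is given its uniform measure.
The next lemma is a standard convexity argument (compare \cite{Kane}).

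\begin{lem}\label{lem:convex}
Let $\omega_0$ be the uniform probability measure on a sphere $\mathbb{S}$ centered at $0\in\R^N$, and put $B:=(N+1)^{t/2}$.
Let $Y\subset\mathbb{S}$ be finite and non-empty, and suppose that
\[ \Big|\frac1{|Y|}\sum_{y\in Y}P(y)-\int P\,d\omega_0\Big|\le\frac{1}{16B^2}\sup_{\mathbb{S}}|P|\]
for all polynomials $P$ of degree at most $2t$.
If $\int f\,d\omega_0=0$ and $|f|\le1/(2B)$ on $\mathbb{S}$, then $\mom((1+f)\omega_0)$ is a convex combination of the vectors $\mom(\{y\})$, $y\in Y$.
\end{lem}
\begin{proof}
Otherwise some $P$ of degree at most $t$ satisfies $P>\int P(1+f)d\omega_0$ on $Y$.
It is not constant on $\mathbb{S}$, so we may assume $\int P\,d\omega_0=0$ and $\int P^2d\omega_0=1$.
Then $P>-1/(2B)$ on $Y$.
The polynomials of degree at most $t$ form a rotation invariant space of dimension at most $B^2$, so the addition formula gives $|P|\le B$ on $\mathbb{S}$.
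Hence $(P+\frac1{2B})(B-P)$ is non-negative on $Y$, is bounded by $4B^2$ in absolute value on $\mathbb{S}$, and has integral $-1/2$.
This contradicts the hypothesis.
\end{proof}

We also need an observation of Eisenbrand-Shmonin \cite{ES}.

\begin{lem}\label{lem:sparse}
Let $\mathcal{E}\subset\Z^e\cap[-H,H]^e$ consist of vectors with one and the same non-zero first coordinate.
Any sum of $W$ elements of $\mathcal{E}$, repetitions allowed, can be rewritten as a sum of $W$ elements in which the number $S$ of distinct terms satisfies $2^S\le(2SH+1)^e$.
\end{lem}
\begin{proof}
Take $S$ minimal.
If the inequality fails, two different subsets of the distinct terms have the same sum.
We may take them disjoint, and they have equal size because of the first coordinate.
Replacing one by the other as often as possible decreases $S$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A unimodular lattice and a group with few invariants}

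The construction in this section is modeled on the description of the Barnes-Wall lattices \cite{BW} by Boolean monomials, with translations replaced by triangular polynomial maps.
We write $I$ for the augmentation ideal of $\Z[G]$, which is spanned by the elements $g-1$.

\begin{prop}\label{prop:group}
There is a sequence of integers $n\to\infty$, and for each of them a finite $2$-group $G\subset O(\R^n)$ and a $G$-invariant even unimodular lattice $L\subset\frac2n\Z^n$, with the following properties.\\
1) Every non-zero $G$-invariant subspace of $\R^n$ has dimension at least $n/16$.\\
2) The $G$-invariant polynomials of degree at most $t$ on $(\R^n)^c$ form a space of dimension at most $c^tn^{o(1)}$, uniformly in $c\ge1$.\\
3) For some integer $\nu\le\log\log n$ we have $I^\nu L\subset2L$ and $\log_2|G|\le(2\log n)^\nu$.
\end{prop}
\begin{proof}
Let $b\to\infty$, and put
\[ w_i:=t^{i-1}\ (1\le i\le b),\quad \nu:=w_b+1,\quad h:=4^\nu,\quad \Omega:=(\F_2^h)^b,\quad n:=16|\Omega|.\]
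Then $\nu\le\log\log n$.
Write $z=(z_1,\ldots,z_b)\in\Omega$, and give the weight $w_i$ to each coordinate $z_{ij}$ of $z_i$.
Let $\mathcal{P}_w$ be the space of functions $\Omega\to\F_2$ spanned by the squarefree monomials of weight at most $w$.
Let $G_0$ be the set of maps $\Omega\to\Omega$ of the form
\[ z_{ij}\longmapsto z_{ij}+f_{ij}(z),\qquad f_{ij}\in\mathcal{P}_{w_i-1}.\]
Here $f_{ij}$ involves only $z_1,\ldots,z_{i-1}$, so these maps are bijective.
Substituting them preserves every $\mathcal{P}_w$, so $G_0$ is a group.
The operators
\[ \varphi\longmapsto(-1)^f\cdot(\varphi\circ g)\qquad(f\in\mathcal{P}_{w_b},\ g\in G_0)\]
therefore form a group $G\subset O(\R^\Omega)$.
Its order is a power of $2$.
Since $\dim\mathcal{P}_w\le(hb+1)^w$, we have $\log_2|G|\le(hb+1)^\nu\le(2\log n)^\nu$.
We let $G$ act diagonally on $\R^n=(\R^\Omega)^{16}$.

The group $G$ contains all translations of $\Omega$ and the multiplications by all characters of $\Omega$.
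Hence $\R^\Omega$ is irreducible, which gives 1).

For 2), fix fewer than $t$ points of $\Omega$, and let $z$ be another point.
Let $i\ge1$ be least such that $(z_1,\ldots,z_i)$ is not an initial segment of any fixed point.
There is a product of at most $t-1$ factors, each a coordinate of $(z_1,\ldots,z_i)$ plus a constant, which is $1$ at $z$ and $0$ at the fixed points.
Its weight is at most $(t-1)w_i<tw_i$.
Using it, we can move $z$ to $(z_1,\ldots,z_i,0,\ldots,0)$ by an element of $G_0$ that does not move the fixed points.
So their pointwise stabilizer has at most $2tb2^h$ orbits on $\Omega$, and $G_0$ has at most $(2tb2^h)^t$ orbits on $\Omega^t$.
It thus has at most $(16c+1)^t(2tb2^h)^t$ orbits on the monomials of degree at most $t$ on $(\R^\Omega)^{16c}$.
As $2^h\le n^{1/b}$ and $b\le\log n$, this proves 2).

We turn to the lattice.
For $f:\Omega\to\F_2$, let $[f]\in\{0,1\}^\Omega$ be its lift.
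The lifts of the squarefree monomials form a basis of $\Z^\Omega$.
For $r\in\Z$, let $F^r$ be the lattice generated by the functions $2^a[p]$, where $a\in\Z$ and $p$ is a squarefree monomial with $a\nu-{\rm weight}(p)\ge r$.
Then
\[ F^rF^{r'}\subset F^{r+r'},\qquad F^{r+\nu}=2F^r,\qquad |\Omega|\,\Z^\Omega\subset F^0\subset\Z^\Omega.\]
The identity $[f+f']=[f]+[f']-2[f][f']$ shows, by induction on the number of monomials, that $[f]\in F^{-w}$ whenever $f\in\mathcal{P}_w$ and $w\le\nu$.
Hence
\[ [z_{ij}+f_{ij}]-[z_{ij}]=(1-2[z_{ij}])[f_{ij}]\in F^{1-w_i},\qquad (-1)^f-1=-2[f]\in F^1\quad(f\in\mathcal{P}_{w_b}).\]
Expanding products, we find $(g-1)F^r\subset F^{r+1}$ for all $g\in G$.
Thus $I^\nu F^0\subset2F^0$.

Consider the $G$-invariant lattices $\Gamma$ commensurable with $\Z^\Omega$ and satisfying $I^\nu\Gamma\subset2\Gamma$.
This class is closed under sums and rational multiples.
It is closed under duals too, since $I^\nu$ is stable under $g\mapsto g^{-1}$.
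Let $\Gamma\supset F^0$ be a maximal integral member.
Then $\Gamma^*\subset|\Omega|^{-1}\Z^\Omega$, and the exponent of $\Gamma^*/\Gamma$ is a power $2^e$.
If $e\ge2$, then $\Gamma+2^{e-1}\Gamma^*$ is a larger integral member.
So $2\Gamma^*\subset\Gamma$, and
\[ \Gamma':=\{(x,y)\in\Gamma^*\oplus\Gamma^*\mid x-y\in\Gamma\}\]
is integral.
It contains $\Gamma\oplus\Gamma$ with index $[\Gamma^*:\Gamma]=\det(\Gamma\oplus\Gamma)$, so it is unimodular.
The operators in $\frac12I^\nu$ preserve $\Gamma$ and $\Gamma^*$, hence also $\Gamma'$.
Now take $L:=\Gamma'\otimes E_8$, with $E_8\subset\frac12\Z^8$.
\end{proof}

Being a $2$-group, $G$ fixes a non-zero class $u+L$ in $\frac12L/L$.
From now on we put
\[ \Lambda:=L+\Z u,\qquad \sigma:=\kappa^{10},\]
and we let $q$ be the power of $2$ with $4\sigma^2\le q<8\sigma^2$.
Note that $\det\Lambda=1/2$, that every sublattice of $\Lambda$ has determinant at least $1/2$, and that $s_-(\Lambda)\ge1/2$ and $s_+(\Lambda)\le1$.

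\begin{lem}\label{lem:ring}
There is a $G$-invariant lattice $\Lambda_0$ with $q\Lambda\subset\Lambda_0\subset L$ for which the following hold, where $A$ denotes the image of $\Z[G]$ in ${\rm End}(\Lambda/\Lambda_0)$.\\
1) $\log|A|\le n^{o(1)}$, and $a\in A$ is a unit if and only if it acts as the identity on $\Lambda/L\cong\Z/2\Z$.\\
2) $s_-(\Lambda_0)\ge q/2$.\\
3) For $0\ne a\in A$, the group $a(\Lambda/\Lambda_0)$ needs more than $n^{3/4}$ generators.
\end{lem}
\begin{proof}
Write $q=2^j$ and $\gamma=\log_2|G|$, and let $\mathcal{O}$ be the image of $\Z[G]$ in ${\rm End}(\Lambda/q\Lambda)$.
We have $I^{\nu j+1}\Lambda\subset I^{\nu j}L\subset qL$.
The group $G$ has a set of at most $\gamma$ generators $g_i$, and $I^e/I^{e+1}$ is spanned by products of $e$ factors $g_i-1$.
Therefore
\[ d_0:=\log_2|\mathcal{O}|\le j(\gamma+1)^{\nu j}\le\exp\big(O((\log\log n)^3)\big)=n^{o(1)}.\]
The image in $\mathcal{O}$ of the ideal $(2,I)$ is nilpotent, and it is the annihilator of $\Lambda/L$.
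This gives 1) for any $G$-invariant $\Lambda_0$ between $q\Lambda$ and $L$.

Start with $\Lambda_0=q\Lambda$.
As long as there is $a\in\mathcal{O}$ such that $a(\Lambda/\Lambda_0)$ is non-zero and generated by at most $n^{3/4}$ elements, replace $\Lambda_0$ by $\Lambda_0+\mathcal{O}a\Lambda$.
Each step multiplies $[\Lambda_0:q\Lambda]$ by at most $|\mathcal{O}|^{n^{3/4}}$, and strictly enlarges the annihilator of $\Lambda/\Lambda_0$ in $\mathcal{O}$.
So the process stops after at most $d_0$ steps.
At that point 3) holds and $[\Lambda_0:qL]\le2^{o(n)}$.
In particular $\Lambda_0\ne\Lambda$, so no $a$ that we used was a unit, and hence $\Lambda_0\subset L$.

Finally, the term $\Gamma=\Lambda_0(s_-(\Lambda_0))$ of the canonical filtration is $G$-invariant, so its rank $r$ is at least $n/16$.
Since $\det(\Gamma\cap qL)\ge q^r$, we get $\det\Gamma\ge q^r2^{-o(n)}\ge(q/2)^r$.
This is 2).
\end{proof}

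For $a\in A$ and $x\in\Lambda$, the symbol $ax$ denotes a coset of $\Lambda_0$ in $\Lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifting units to isometries}

Let $K$ be the set of all $k\in O(\R^n)$ which preserve $\Lambda$ and $\Lambda_0$ and whose action $\bar k$ on $\Lambda/\Lambda_0$ belongs to $A$.
It is a finite group containing $G$, and it preserves $u+L$.
Write $\bar K\subset A^\times$ for its image.
We will not need to determine $K$.

Let $\mu$ be the probability measure on $u+L$ given by
\[ \mu(x):=\rho_\sigma(x)/Z,\qquad Z:=\rho_\sigma(u+L)=(1+\eta)\sigma^n.\]
The following proposition says that a unit which nearly preserves $\mu$ modulo $\Lambda_0$ comes from an exact isometry.

\begin{prop}\label{prop:lift}
There is an absolute constant $\delta>0$ such that every $a\in A^\times\setminus\bar K$ satisfies
\[ \beta(a):=\frac1Z\sum_{x\in u+L}\ \sum_{y\in ax}\rho_{\sqrt2\sigma}(x)\rho_{\sqrt2\sigma}(y)\le1-\delta.\]
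\end{prop}
\begin{proof}
Let $\delta$ be small, and let $a$ be a unit with $\beta(a)>1-\delta$.
We show that $a\in\bar K$.
Put $s:=\sqrt2\sigma$ and
\[ \Gamma:=\{(x,y)\in\Lambda\oplus\Lambda\mid y\in ax\}.\]
The pairs with $x\in u+L$ form the non-trivial coset of a sublattice of index two.
So \eqref{eq:mass} gives
\begin{equation}\label{eq:lower}
\rho_s(\Gamma)\ge2Z\beta(a)\ge(2+\eta)(1-\delta)\sigma^n.
\end{equation}

For a sublattice $\Gamma'\subset\Gamma$ of rank $r$, we first bound $\Phi(\Gamma'):=s^r/\det\Gamma'$.
Let $\pi_1,\pi_2$ be the two projections to $\R^n$.
On the span of $\Gamma'$ they have singular values $\cos\theta_i$ and $\sin\theta_i$ respectively, with $\theta_1,\ldots,\theta_r\in[0,\pi/2]$.
Let $k_1,k_2$ be the ranks of their kernels on $\Gamma'$.
Since $a$ is a unit, both kernels are isometric to sublattices of $\Lambda_0$.
By Lemma \ref{lem:ring},
\[ \det\Gamma'\ge\frac{(q/2)^{k_1}\det\pi_1\Gamma'}{\prod_{\cos\theta_i\ne0}\cos\theta_i},\qquad \det\Gamma'\ge\frac{(q/2)^{k_2}\det\pi_2\Gamma'}{\prod_{\sin\theta_i\ne0}\sin\theta_i}.\]
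Multiplying these, we obtain
\begin{equation}\label{eq:angles}
\Phi(\Gamma')^2\le\sigma^{2r}\Big(\frac4q\Big)^{k_1+k_2}\frac{\prod_{0<\theta_i<\pi/2}\sin2\theta_i}{\det\pi_1\Gamma'\cdot\det\pi_2\Gamma'}.
\end{equation}
Both determinants on the right are at least $1/2$.
Also $k_1,k_2\ge r-n$ and $4/q\le\sigma^{-2}$.
Hence
\begin{equation}\label{eq:Phi}
\Phi(\Gamma')\le2\sigma^{n-|r-n|}.
\end{equation}

Now let $\Gamma_1:=\Gamma(s/\kappa)$ and $\Gamma_2:=\Gamma(\kappa s)$, of ranks $r_1\le r_2$, and put $e:=r_2-r_1$.
By \eqref{eq:mass} and Lemma \ref{lem:gauss},
\begin{equation}\label{eq:upper}
\begin{aligned}
\rho_s(\Gamma)&\le\rho_s(\Gamma_1)\,\rho_{\kappa^2s}(\Gamma_2/\Gamma_1)\,\rho_s(\Gamma/\Gamma_2)\\
&=(1+\eta)\kappa^{2e}\Phi(\Gamma_2)\le(1+\eta)\kappa^{3e}\Phi(\Gamma_1),
\end{aligned}
\end{equation}
where the last step uses $\det(\Gamma_2/\Gamma_1)\ge(s/\kappa)^e$.
Let $j:=\max(|r_1-n|,|r_2-n|)$.
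Then $e\le2j$, and \eqref{eq:Phi} gives $\rho_s(\Gamma)\le3\kappa^{6j}\sigma^{n-j}=3\kappa^{-4j}\sigma^n$.
In view of \eqref{eq:lower}, we must have $j=0$.

Thus $\Gamma_1=\Gamma_2$ has rank $n$, and $\Phi(\Gamma_1)\ge2(1-2\delta)\sigma^n$ by \eqref{eq:lower} and \eqref{eq:upper}.
Apply \eqref{eq:angles} to $\Gamma_1$.
A proper sublattice of finite index in $\Lambda$ has determinant at least $1$, so for small $\delta$ we get
\[ k_1=k_2=0,\qquad\pi_1\Gamma_1=\pi_2\Gamma_1=\Lambda,\qquad\prod_{i=1}^n\sin2\theta_i\ge(1-2\delta)^2.\]
Hence $\Gamma_1$ is the graph of a linear bijection $k:\Lambda\to\Lambda$ with $kx\in ax$ for all $x$.
Its singular values are the numbers $\tan\theta_i$.
From $\sum\cos^22\theta_i\le-2\sum\log\sin2\theta_i=O(\delta)$ we deduce $\sum(\tan^2\theta_i-1)^2=O(\delta)$, with absolute constants.

The symmetric matrix $Q:=4({}^tkk-1)$ therefore has ${\rm tr}\,Q^2=O(\delta)$.
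For $x,y\in L$, the number $\langle Qx,y\rangle=\langle2kx,2ky\rangle-4\langle x,y\rangle$ is an integer.
So $Q$ maps $L$ into $L^*=L$, and ${\rm tr}\,Q^2\in\Z$.
For small $\delta$ this forces $Q=0$.
Then $k$ is an isometry, it maps $\Lambda_0$ into and hence onto itself, and $a=\bar k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short vectors in cosets}

We amplify the gap in Proposition \ref{prop:lift} by working with many copies of $\R^n$.
Put
\[ d:=\lceil\kappa+\log|A|\rceil,\qquad c:=d^2,\qquad U:=(\R^n)^c.\]
Both $d$ and $c$ are $n^{o(1)}$.
The group $K$ acts diagonally on $U$, and $A$ acts diagonally on $(\Lambda/\Lambda_0)^c$.
For $x\in\Lambda^c$, the symbol $ax$ now denotes a coset of $\Lambda_0^c$.

We use the Bhattacharyya bound from the theory of random codes: the indicator of the event that a set $Y$ contains some $y$ with $|y|\le|x|$ is at most
\begin{equation}\label{eq:bhat}
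\rho_{\sqrt2\sigma}(Y)/\rho_{\sqrt2\sigma}(x).
\end{equation}
We also record the identity
\begin{equation}\label{eq:square}
\rho_{\sqrt2\sigma}(x)\rho_{\sqrt2\sigma}(x+w)=\rho_{2\sigma}(w)\rho_\sigma(x+w/2).
\end{equation}

\begin{lem}\label{lem:entropy}
For $0\ne a\in A$ and $\xi\in\Lambda/\Lambda_0$, we have $\mu\{x\mid ax=\xi\}\le3\cdot2^{-n^{3/4}}$.
\end{lem}
\begin{proof}
Let $E:=a(\Lambda/\Lambda_0)$.
By Lemma \ref{lem:ring}, $|E/2E|=2^r$ with $r>n^{3/4}$.
Each fiber of the surjection $\Lambda\to E/2E$ consists of $2^{n-r}$ cosets of $2\Lambda$.
Each of these has $\rho_\sigma$-mass at most $\rho_\sigma(2\Lambda)=(2+\eta)(\sigma/2)^n$.
\end{proof}

\begin{defn}
A vector $x\in(u+L)^c$ is good if $|x|^2\le\sigma^2nc$, the orbit $Kx$ has exactly $|\bar K|$ elements, and for every $a\in A^\times$, each $y\in ax$ with $|y|\le|x|$ lies in $Kx$.
\end{defn}

\begin{lem}\label{lem:good}
The good vectors have $\mu^c$-measure $1-\eta$.
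\end{lem}
\begin{proof}
We check that each of the following four events has probability $\eta$.

(a) $|x|^2>\sigma^2nc$.
The probability is at most
\[ e^{-\pi nc/2}\big(\rho_{\sqrt2\sigma}(u+L)/Z\big)^c=(1+\eta)(2e^{-\pi})^{nc/2}.\]

(b) For some $a\in A^\times\setminus\bar K$, the coset $ax$ contains a vector $y$ with $|y|\le|x|$.
By \eqref{eq:bhat} and Proposition \ref{prop:lift}, the probability is at most $\sum_a\beta(a)^c\le e^d(1-\delta)^{d^2}$.

(c) $|x+w|\le|x|$ for some non-zero $w\in\Lambda_0^c$.
By \eqref{eq:bhat} and \eqref{eq:square}, the probability is at most $(1+\eta)(\rho_{2\sigma}(\Lambda_0)^c-1)$.
This is $\eta$, because $2\sigma\le s_-(\Lambda_0)/\kappa$.

(d) $ax=0$ for some non-zero $a\in A$.
By Lemma \ref{lem:entropy}, the probability is at most $3|A|2^{-n^{3/4}}$.

Suppose that none of these occurs.
Let $y\in ax$ with $a$ a unit and $|y|\le|x|$.
By (b) we have $a=\bar k$ for some $k\in K$.
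Then $k^{-1}y\in x+\Lambda_0^c$, so $y=kx$ by (c).
Moreover, (c) and (d) show that $kx=x$ if and only if $\bar k=1$.
Thus $x$ is good.
\end{proof}

Next we show that many good orbits can be chosen so that they do not interfere with one another.
We retain enough freedom to prescribe their moments later.

\begin{prop}\label{prop:separate}
Let $M\le n^{1/10}$, and let $\mathcal{Y}_1,\ldots,\mathcal{Y}_M$ be sets of good vectors, not necessarily distinct, each of $\mu^c$-measure at least $\exp(-n^{1/10})$.
Then there are $x_i\in\mathcal{Y}_i$ such that the orbits $Kx_i$ are pairwise disjoint and the following holds.
If $a_1,\ldots,a_M\in A$, the element $a_i$ is a unit, and $y\in a_1x_1+\cdots+a_Mx_M$, then $|y|\ge|x_i|$, with equality only if $y\in Kx_i$.
\end{prop}
\begin{proof}
Choose $x_1,\ldots,x_M$ independently with law $\mu^c$.
Fix $i$ and $a_1,\ldots,a_M$ such that $a_i$ is a unit and $a_j\ne0$ for some $j\ne i$.
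Call the choice {\itshape bad} if $\sum_ja_jx_j$ contains a vector $y$ with $|y|\le|x_i|$.

Define $\psi(\xi):=Z^{-1/2}\rho_{\sqrt2\sigma}(\xi)$ for $\xi\in\Lambda/\Lambda_0$.
Let $\zeta\in\Lambda/\Lambda_0$ be distributed as one of the $c$ components of $\sum_{j\ne i}a_jx_j$.
The components are independent, so by \eqref{eq:bhat} the probability of a bad choice is at most $p^c$, where
\[ p:=\sum_\xi\psi(\xi)\,\E\,\psi(a_i\xi+\zeta).\]
By \eqref{eq:square}, \eqref{eq:mass} and $\rho_\sigma(\Lambda)\le3Z$, we have $\sum_\xi\psi(\xi)\psi(\xi+\xi')\le3\rho_{2\sigma}(\xi')$ for every coset $\xi'$.
In particular $\sum_\xi\psi(\xi)^2\le4$.
As $a_i$ permutes the cosets, the Cauchy-Schwarz inequality yields
\[ p^2\le12\,\E\,\rho_{2\sigma}(\zeta-\zeta'),\]
where $\zeta'$ is an independent copy of $\zeta$.

The number of $w\in\Lambda$ with $|w|^2\le\sqrt n$ is at most $e^{4\pi\kappa^2\sqrt n}\rho_{1/(2\kappa)}(\Lambda)\le2e^{4\pi\kappa^2\sqrt n}$.
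By Lemma \ref{lem:entropy}, the coset $\zeta-\zeta'$ contains such a $w$ with probability at most $6e^{4\pi\kappa^2\sqrt n}2^{-n^{3/4}}$, and in that case we use $\rho_{2\sigma}(\zeta-\zeta')\le\rho_{2\sigma}(\Lambda_0)\le2$.
If it contains no such $w$, then
\[ \rho_{2\sigma}(\zeta-\zeta')\le e^{-\pi\sqrt n/(8\sigma^2)}\rho_{\sqrt8\sigma}(\Lambda_0)\le2e^{-\pi\sqrt n/(8\sigma^2)}.\]
Since $\kappa$ and $\sigma$ are powers of $\log n$, it follows that $p\le\exp(-n^{1/3})$.

The probability that the choice is bad for some $i,a_1,\ldots,a_M$ is therefore at most
\[ M|A|^M\exp(-n^{1/3})<\exp(-n^{1/5})\le\prod_i\mu^c(\mathcal{Y}_i).\]
So we can fix $x_i\in\mathcal{Y}_i$ which are never bad.
The asserted inequality is then strict unless $a_j=0$ for all $j\ne i$, and in that case the assertion follows from the goodness of $x_i$.

Finally, suppose that $x_j=kx_i$ with $j\ne i$ and $k\in K$.
Then $x_i$ lies in the coset $(-1)x_i+2\bar k^{-1}x_j$.
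We have $2\ne0$ in $A$ by Lemma \ref{lem:ring}, 2), so the choice would be bad.
Hence the orbits are disjoint.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weighted theta functions}

Let $D$ be the dimension of the space of $G$-invariant polynomials of degree at most $t$ on $U$, and put
\[ R:=D^td^2,\qquad N:=ncR,\qquad \bL:=L^{cR},\qquad \bu:=(u,\ldots,u).\]
By Proposition \ref{prop:group}, both $D$ and $R$ are $n^{o(1)}$, so $N\le n^2$.
We work in $\R^N=U^R$ and call the $R$ components of a vector its {\itshape blocks}.
The lattice $\bL$ is even unimodular, and $\mu^{cR}$ is a measure on $\bu+\bL$.

\begin{prop}\label{prop:theta}
There is $m\in\frac14\Z\setminus2\Z$ with $0<m\le\sigma^2N$ such that the set $Y_m:=\{v\in\bu+\bL\mid|v|^2=m\}$ satisfies $\mu^{cR}(Y_m)\ge n^{-3}$.
If $\omega_0$ is the uniform probability measure on the sphere $\mathbb{S}$ of radius $\sqrt m$, then
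\[ \Big|\frac1{|Y_m|}\sum_{v\in Y_m}P(v)-\int P\,d\omega_0\Big|\le\eta\sup_{\mathbb{S}}|P|\]
uniformly for polynomials $P$ of degree at most $2t$.
\end{prop}
\begin{proof}
For $w\in\bL$ we have $|\bu+w|^2\equiv|\bu|^2+\langle2\bu,w\rangle\bmod2$.
Since $2\bu\in\bL\setminus2\bL$, the integer $\langle2\bu,w\rangle$ takes both parities.
By Lemma \ref{lem:gauss}, applied to the cosets of $2\bL$, each parity has probability $1/2+\eta$.
As in part (a) of the proof of Lemma \ref{lem:good}, $|v|^2\le\sigma^2N$ with probability $1-\eta$.
All norms lie in $\frac14\Z$, so the pigeonhole principle provides $m$.

For the second assertion we follow Hecke's estimate for cusp forms, keeping track of the dimension.
Let $P\in\Harm_\ell(\R^N)$ with $1\le\ell\le2t$ and $|P(v)|\le|v|^\ell$.
For $\alpha,\alpha'\in\Z\bu$ and ${\rm Im}\,z>0$, put
\[ \theta_{\alpha,\alpha'}(z):=\sum_{v\in\alpha+\bL}P(v)e^{\pi iz|v|^2+2\pi i\langle v,\alpha'\rangle}.\]
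Its absolute value depends only on $\alpha,\alpha'$ modulo $\bL$.
Evenness of $\bL$ and Poisson summation (see \cite[Chap.~3]{Ebeling}) give
\[ |\theta_{\alpha,\alpha'}(z+1)|=|\theta_{\alpha,\alpha+\alpha'}(z)|,\qquad|\theta_{\alpha,\alpha'}(-1/z)|=|z|^{N/2+\ell}|\theta_{\alpha',\alpha}(z)|.\]
Hence $({\rm Im}\,z)^{N/4+\ell/2}\max_{\alpha,\alpha'}|\theta_{\alpha,\alpha'}(z)|$ is invariant under ${\rm SL}_2(\Z)$.

Let ${\rm Im}\,z=\sigma^{-2}$.
The equivalent point of the standard fundamental domain has imaginary part $s^{-2}$ with $1/\sigma\le s\le2$.
Write $\Gamma:=\bL+\Z\bu$, so that $s_-(\Gamma)\ge1/2$ and $s_+(\Gamma)\le1$.
Using $|v|^\ell\rho_s(v)=O(s^\ell\rho_{2s}(v))$, we get
\[ |\theta_{\bu,0}(z)|\le(\sigma/s)^{N/2+\ell}\sum_{v\in\Gamma}|v|^\ell\rho_s(v)=O\Big(\sigma^\ell(\sigma/s)^{N/2}\big(\rho_{2s}(\Gamma)-1\big)\Big).\]
If $s\le1/(4\kappa)$, then $\rho_{2s}(\Gamma)-1=\eta$ and $(\sigma/s)^{N/2}\le\sigma^N$.
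Otherwise $\rho_{2s}(\Gamma)\le\rho_\kappa(\Gamma)\le3\kappa^N$, and the bound is $O(\sigma^{\ell+N}(4\kappa^3/\sigma)^{N/2})$.
In both cases $|\theta_{\bu,0}(z)|\le\eta\sigma^N$.

Taking a Fourier coefficient over $0\le{\rm Re}\,z\le8$ and dividing by $Z^{cR}=(1+\eta)\sigma^N$, we obtain $\sum_{v\in Y_m}P(v)\mu^{cR}(v)=\eta$.
Now $\mu^{cR}$ is constant on $Y_m$ and gives it mass at least $n^{-3}$, and $m\ge1/4$.
So the assertion holds for homogeneous harmonic $P$.
On $\mathbb{S}$, a general $P$ is the sum of its harmonic components.
Each of them is bounded by $(N+1)^t\sup_{\mathbb{S}}|P|$, by orthogonality and the addition formula, and the general case follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the shell}

Theorem \ref{thm:main} is the case of Theorem \ref{thm:harmonic} in which $T$ contains all even integers in $[2,t]$.

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
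We keep $m$, $\mathbb{S}$ and $\omega_0$ from Proposition \ref{prop:theta}.

\medskip
{\itshape Step 1: the target moments.}
For $v\in U^R$ and $j=1,2$, let $v^{(j)}\in(\R^n)^R$ collect the $j$th components of all blocks.
For even $\ell\ge2$, put
\[ P_\ell(v):={\rm Re}\big(|v^{(1)}|^2-|v^{(2)}|^2+2i\langle v^{(1)},v^{(2)}\rangle\big)^{\ell/2}.\]
This is the real part of a holomorphic polynomial in $v^{(1)}+iv^{(2)}$, so it lies in $\Harm_\ell(\R^N)$.
It is non-zero and satisfies $|P_\ell(v)|\le|v|^\ell$.
It is invariant under $K^R\rtimes\mathfrak{S}_R$, where the symmetric group permutes the blocks.
Set
\[ f:=\frac1{2t(N+1)^t}\sum_{\substack{2\le\ell\le t\\ \ell\ {\rm even},\ \ell\notin T}}m^{-\ell/2}P_\ell,\qquad\mathbf{m}:=\mom((1+f)\omega_0).\]
Harmonic polynomials of different degrees are orthogonal.
So a finite subset of $\mathbb{S}$ with moment vector $\mathbf{m}$ has the required harmonic strength up to degree $t$.

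\medskip
{\itshape Step 2: real weights.}
The {\itshape type} of a good vector $x\in U$ is the vector $\mom(Kx)$.
It determines $|x|^2$.
Since $G\subset K$, the types span a space of dimension at most $D$, on which some $D$ coordinates determine all the others.
Good vectors lie in $\frac1n\Z^{nc}$ and have length at most $n$.
So each coordinate of a type lies in $(|\bar K|n^t)^{-1}\Z\cap[-n^t,n^t]$, and the number of types is at most $\exp(O(Dd))=\exp(n^{o(1)})$.

Call a type {\itshape popular} if the good vectors of that type have $\mu^c$-measure at least $\exp(-n^{1/10})$.
By Lemma \ref{lem:good}, the set $\mathcal{G}$ of good vectors of popular type has measure $1-\eta$.
Let $Y:=Y_m\cap\mathcal{G}^R$, which is stable under $\mathfrak{S}_R$.
Since $\mu^{cR}(Y_m)\ge n^{-3}$, we have $|Y|=(1-\eta)|Y_m|$.
By Proposition \ref{prop:theta}, Lemma \ref{lem:convex} applies to $Y$ and $f$.
Thus $\mathbf{m}$ is a convex combination of the vectors $\mom(\{y\})$ with $y\in Y$.

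For $y=(y_1,\ldots,y_R)\in Y$, define
\[ \mathbf{b}(y):=\mom(Ky_1\times\cdots\times Ky_R),\qquad\mathbf{e}(y):=\frac1{R!}\sum_{\pi\in\mathfrak{S}_R}\mathbf{b}(\pi y).\]
Averaging over $K^R\rtimes\mathfrak{S}_R$ shows that $\mathbf{m}$ is a convex combination of the vectors $\mathbf{e}(y)$.

\medskip
{\itshape Step 3: integer weights.}
A monomial of degree at most $t$ involves at most $t$ blocks.
Hence the vectors $\mathbf{b}(y)$ span a space of dimension at most $(RD)^t$.
The vectors $\mathbf{e}(y)$ are determined by the monomials in the first $t$ blocks, so they span a space of dimension at most $D^t$.

For the same reason, the entries of all $\mathbf{b}(y)$ and $\mathbf{e}(y)$ have the common denominator $(|\bar K|n)^tR(R-1)\cdots(R-t+1)$.
By the formula for the integral of a monomial over a sphere, the entries of $\mathbf{m}$ have the common denominator $4^t\cdot2t(N+1)^t\cdot N(N+2)\cdots(N+2t-2)$.
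All these entries have size at most $n^{O(1)}$.
So after multiplication by one positive integer, they all become integers bounded by some $H=\exp(O(d))$.

By Carath\'eodory's theorem, $\mathbf{m}$ is a non-negative combination of linearly independent vectors $\mathbf{e}(y)$.
The coefficients sum to $1$, as the moment of order zero shows.
By Cramer's rule they have a common denominator
\[ W_0\le(D^tH)^{D^t}=\exp(O(D^td))\le2^R.\]
Put $W:=R!\,W_0\le R^{2R}$.
Then $W\mathbf{m}$ is a sum of $W$ vectors $\mathbf{b}(y)$.

Apply Lemma \ref{lem:sparse} to at most $(RD)^t+1$ coordinates which determine the others, the first being the moment of order zero.
It allows us to assume that this sum has only $n^{o(1)}$ distinct terms.
Expanding their multiplicities in base $R^2$, and repeating each term according to its digit, we arrive at
\begin{equation}\label{eq:weights}
W\mathbf{m}=\sum_{\lambda=1}^JR^{2j_\lambda}\,\mathbf{b}(y^\lambda),\qquad y^\lambda\in Y,\quad0\le j_\lambda\le R,\quad J\le n^{o(1)}.
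\end{equation}

\medskip
{\itshape Step 4: removing the weights.}
Fix a block position $l\in\{1,\ldots,R\}$.
For each $\lambda$ we want a set $S_{\lambda,l}$ of good vectors with the same type as $y^\lambda_l$, having $R^2$ elements if $l\le j_\lambda$ and one element otherwise.
This asks for at most $JR^2\le n^{1/10}$ vectors, all of popular type.
We choose them simultaneously by Proposition \ref{prop:separate}.
Having done so for every $l$, we put
\[ X_\lambda:=KS_{\lambda,1}\times\cdots\times KS_{\lambda,R},\qquad X:=\bigsqcup_{\lambda=1}^JX_\lambda.\]
In each block position the orbits are disjoint and have $|\bar K|$ elements.
Hence the union is indeed disjoint, and $|X_\lambda|=R^{2j_\lambda}|\bar K|^R$.
Because the types agree, we have $X_\lambda\subset Y_m$ and $\mom(X_\lambda)=\mathbf{b}(y^\lambda)$.
Therefore \eqref{eq:weights} gives $\mom(X)=\mathbf{m}$.

\medskip
{\itshape Step 5: $X$ is a whole shell.}
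Let $\cL\subset\bL+\Z\bu$ be the lattice generated by $X$ and $\Lambda_0^{cR}$.
It has full rank.
Write $y\in\cL$ as
\begin{equation}\label{eq:y}
y=\sum_{v\in X}n_vv+w\qquad(n_v\in\Z,\ w\in\Lambda_0^{cR}),
\end{equation}
and put $n_\lambda:=\sum_{v\in X_\lambda}n_v$.
We claim that
\begin{equation}\label{eq:claim}
\text{if $n_\lambda$ is odd, then $|y|^2\ge m$, with equality only if $y\in X_\lambda$.}
\end{equation}

Fix $l$, and let $x_1,\ldots,x_M$ be the vectors chosen in position $l$.
A point $v\in X$ lies in $X_\lambda$ if and only if $v_l\in KS_{\lambda,l}$.
So there is $x_i\in S_{\lambda,l}$ for which the sum of the $n_v$ with $v_l\in Kx_i$ is odd.
Write each $v_l$ in the form $kx_j$, and reduce \eqref{eq:y} modulo $\Lambda_0^c$ in position $l$.
We get $y_l\in\sum_ja_jx_j$, where $a_i$ is an integer combination of elements of $\bar K$ with odd coefficient sum.
By Lemma \ref{lem:ring}, $a_i$ is a unit.
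Proposition \ref{prop:separate} now gives
\[ |y_l|\ge|x_i|=|y^\lambda_l|,\]
with equality only if $y_l\in Kx_i\subset KS_{\lambda,l}$.
Summing the squares over $l$ proves \eqref{eq:claim}.

If $y\notin\bL$, then $\sum_vn_v$ is odd, because $X\subset\bu+\bL$.
So some $n_\lambda$ is odd.
By \eqref{eq:claim}, $X$ is the set of shortest vectors of $\cL$ outside the index two sublattice $\cL\cap\bL$.
No vector of $\bL$ has norm $m$, since $m\notin2\Z$.
Hence $\cL_m=X$.
The lattice $2\cL$ is contained in $\bL$, so it is even and integral, and its shell $2X$ has all the required properties.
Since $N\ge n\to\infty$, the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: vanishing of Fourier coefficients}

For an even lattice $\Gamma\subset\R^N$ and $P\in\Harm_\ell(\R^N)$ with $\ell\ge1$, the weighted theta function
\[ \theta_{\Gamma,P}(z)=\sum_{j\ge1}a_{\Gamma,P}(j)e^{2\pi ijz},\qquad a_{\Gamma,P}(j):=\sum_{x\in\Gamma_{2j}}P(x),\]
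is a cusp form of weight $N/2+\ell$.
Venkov's designs arise because these forms vanish identically in low degrees.
For $E_8$ and $D_4$, the first of them that is not identically zero is expected to have no vanishing coefficient.
For general lattices, the analogous non-vanishing can fail in arbitrarily many weights at once.

\begin{thm}\label{thm:fourier}
For every $t$ there are an even lattice $\Gamma\subset\R^N$ and $j\ge1$ with $\Gamma_{2j}\ne\varnothing$ such that\\
1) $a_{\Gamma,P}(j)=0$ for all $P\in\Harm_\ell(\R^N)$ with $1\le\ell\le t$;\\
2) for every even $\ell\ge4$ there is $P\in\Harm_\ell(\R^N)$ with $\theta_{\Gamma,P}\ne0$.
\end{thm}
\begin{proof}
Take $\Gamma=2\cL$ and $j=2m$ from Section 7, with $T$ consisting of all even integers in $[2,t]$.
Then 1) holds.

We show that each minimal vector of $\cL$ has only one non-zero block.
Since $X_\lambda$ is a product, every block of a difference of two of its points, regarded as a vector of $\R^N$, lies in $\cL$.
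As $-1\in G$, this applies to $2v=v-(-v)$ for $v\in X_\lambda$.
In particular, the minimum of $\cL$ is at most $4m/R<m$.
If $y$ in \eqref{eq:y} is a minimal vector, then all $n_\lambda$ are even by \eqref{eq:claim}.
So $y-w$ is an integer combination of such differences, and every block of $y$ lies in $\cL$.
By minimality only one of them is non-zero.

Choose a position $l$ which carries at least a fraction $1/R$ of the minimal vectors.
Let $\ell=2e$, $\alpha=nc/2$ and $\alpha'=(R-1)\alpha$.
Put
\[ P(v):=\sum_{i=0}^ep_i|v_l|^{2i}\big(|v|^2-|v_l|^2\big)^{e-i},\]
where $p_0=1$ and $(i+1)(i+\alpha)p_{i+1}=-(e-i)(e-i-1+\alpha')p_i$.
This recurrence says that $P$ is harmonic.
For $e\ge2$ it gives
\[ |p_e|=\prod_{i=0}^{e-1}\frac{\alpha'+i}{\alpha+i}>R-1.\]
On the minimal vectors, $P(v)/|v|^\ell$ equals $p_e$ in position $l$ and $1$ in the other positions.
So the sum of $P$ over the minimal vectors is non-zero, which proves 2).
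\end{proof}

\begin{rem}
The dimensions produced by our proof are enormous, even for $t=12$, and we do not know the least dimension in which a shell can be a $12$-design.
The method says nothing about a fixed lattice, so the non-vanishing problems for $E_8$ and $D_4$ are untouched.
Pache \cite{Pache} distinguishes three questions about a lattice: whether its minimal shell, some shell, or every shell is a $t$-design.
Theorem \ref{thm:main} concerns the second.
The proof of Theorem \ref{thm:fourier} shows that the minimal vectors of our lattices are not $4$-designs, and it remains open whether the minimal vectors of a lattice of dimension at least two can form a $12$-design.
\end{rem}

\end{document}
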